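\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathscr S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\CS}{\cS(\fS)}
\newcommand{\Dd}{\Delta_\partial}
\newcommand{\Po}{\mathring{\mathcal P}}
\newcommand{\Ybl}{\cY^{\mathrm{bl}}}
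\newcommand{\bYbl}{\bar{\cY}^{\mathrm{bl}}}
\newcommand{\bX}{\bar{\mathfrak X}}
\newcommand{\bE}{\bar{\cE}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\embed}{\hookrightarrow}

\newcommand{\wall}[1]{\begin{tikzpicture}[scale=0.8,baseline=0.3cm]
\fill[gray!20] (0,0) rectangle (1,1); \draw[-stealth] (1,0)--(1,1); #1
\end{tikzpicture}}
\newcommand{\picEmpty}{\wall{}}
\newcommand{\picArc}{\wall{\draw[very thick] (1,0.7) .. controls (0.2,0.7) and (0.2,0.3) .. (1,0.3);}}
\newcommand{\picCut}{\wall{\draw[very thick] (0,0.7)--(1,0.7) (0,0.3)--(1,0.3);}}
\newcommand{\picJoin}{\wall{\draw[very thick] (0,0.7) .. controls (0.8,0.7) and (0.8,0.3) .. (0,0.3);}}

\begin{document}

\title[Quantum traces by a substitution of states]{Quantum traces of stated skein algebras\\ by a substitution of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Yu embedded the stated skein algebra of a punctured bordered surface into two quantum tori, one for shear coordinates and one for lambda lengths, and compared the two embeddings. We give a short proof of these results. The shear coordinate embedding is the Bonahon--Wong quantum trace preceded by a triangular substitution in the boundary states, and this substitution does not depend on the triangulation. The length coordinate embedding is the same map written in another set of monomial generators. The proof uses no auxiliary surface, no reduced skein algebra, and no Laurent phenomenon for Muller's algebra.
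\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stated skein algebra and the Bonahon--Wong quantum trace}
Let $\fS$ be a punctured bordered surface. Its stated skein algebra $\CS$, defined by L\^e \cite{Le}, is spanned by framed tangles in $\fS\times(-1,1)$ whose endpoints carry signs, called states. An ideal triangulation $\Delta$ determines a quantum torus $\Ybl(\fS;\Delta)$, the balanced Chekhov--Fock algebra, and the quantum trace of Bonahon and Wong \cite{BW,Le} is a homomorphism
\[\tr_\Delta:\CS\to\Ybl(\fS;\Delta).\]
It has a kernel whenever $\fS$ has boundary. L\^e and Yu \cite{LY} found two embeddings of the whole algebra $\CS$ into quantum tori. The aim of this paper is a simpler proof of their embedding theorems, in the generality in which they state them.

\subsection{Shear coordinate embedding}
Adjoin to $\Ybl(\fS;\Delta)$ an invertible variable $t_e$ for each boundary edge $e$. The result is a quantum torus $\bYbl(\fS;\Delta)$.

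\begin{thm}[L\^e--Yu; see Theorem \ref{thm.shear}]\label{thm.A}
There is an algebra embedding
\[\phi_\Delta:\CS\embed\bYbl(\fS;\Delta),\]
natural under changes of triangulation. Its values are polynomials in the $t_e$, and setting all $t_e=0$ gives $\tr_\Delta$.
\end{thm}

We define $\phi_\Delta=\tr_\Delta\circ\rho$, where $\rho$ keeps every positive state and replaces every negative state on $e$ according to
\begin{equation}\label{eq.idea}
(-)\ \longmapsto\ (-)+q\,(+)\,t_e .
\end{equation}
A calculation with two endpoints shows that $\rho$ is a homomorphism. The first summand in \eqref{eq.idea} is the reason why $\phi_\Delta$ lifts $\tr_\Delta$. The second trades negative states for positive ones and counts them, which gives injectivity. Naturality is inherited from $\tr_\Delta$, because $\rho$ does not involve $\Delta$.

\subsection{Length coordinate embedding}
Suppose $\fS$ is connected and has boundary. A quasitriangulation $\cE$ determines a quantum torus $\bX(\fS;\cE)$. Let $\bX_+(\fS;\cE)$ be its polynomial part.

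\begin{thm}[L\^e--Yu; see Theorem \ref{thm.length}]\label{thm.B}
There is a natural algebra embedding
\[\varphi_\cE:\CS\embed\bX(\fS;\cE)\]
whose image contains $\bX_+(\fS;\cE)$. Hence $\CS$ is an Ore domain with the same ring of fractions as $\bX(\fS;\cE)$.
\end{thm}

\subsection{Relation between the two embeddings}
Let $\Delta$ be the ideal triangulation that contains $\cE$.

\begin{thm}[L\^e--Yu; see Theorem \ref{thm.rel}]\label{thm.C}
There is an algebra embedding
\[\psi_\cE:\bX(\fS;\cE)\embed\bYbl(\fS;\Delta)\]
with $\psi_\cE\circ\varphi_\cE=\phi_\Delta$. It becomes an isomorphism after adjoining an eigenvalue for each interior puncture.
\end{thm}

We deduce Theorems \ref{thm.B} and \ref{thm.C} together from Theorem \ref{thm.A}. The arcs of $\cE$ are sent by $\phi_\Delta$ to monomials. Taking differences of corner numbers shows that these monomials, with the eigenvalues, freely generate the target. The Laurent property in Theorem \ref{thm.B} then follows by subtracting leading terms.

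\subsection{Related works}
In \cite{LY} the map $\phi_\Delta$ comes from a larger surface $\fS^*$, obtained by gluing a triangle to each boundary edge. Recovering $\tr_\Delta$ then uses the counit of the bigon, and naturality requires showing that the coordinate changes of $\fS^*$ preserve a certain division subalgebra. The later treatments known to us \cite{Ko,LY2,CHW,HW} also pass through $\fS^*$. Theorem \ref{thm.B} has a separate proof in \cite{LY}, by Ore localization. That proof does not use $\tr_\Delta$. It rests on L\^e's theorem that $\CS$ is a domain, on the Laurent lemmas of Muller \cite{Mu} and L\^e--Paprocki \cite{LP}, and on a skein-theoretic induction on the number of negative states. Theorem \ref{thm.C} requires in addition a duality between face and vertex matrices. None of these steps is needed here.

What we assume is listed in Section \ref{sec.skein}: three basic properties of $\CS$, normal curves, the state sum for $\tr_\Delta$, and the coordinate changes of $\Ybl$. The last is used only for naturality in Theorem \ref{thm.A}. All of this predates \cite{LY} and is assumed there too. In particular we do not reprove the theorem of Bonahon and Wong, to which Theorem \ref{thm.A} reduces when $\partial\fS=\emptyset$.

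Several ideas are borrowed. The rule \eqref{eq.idea} is the unipotent part of the boundary coaction of $\mathcal O_{q^2}(SL_2)$ from \cite{CL,KQ}, and it leads to the same map as in \cite{LY}; see Remark \ref{rem.same}. Proving injectivity by leading terms goes back to \cite[Proposition 29]{BW} and is also pointed out in \cite{LY}. The elements $X_a$, the reason why their traces are monomials, and the trick of generating $\Fr\Ybl$ by squares and traces are from \cite{LY}. Differences of corner numbers are the shear coordinates of laminations \cite{FG}. The opposite passage, from lengths to shear coordinates, was made for links in \cite{Le2}. What we add is the direct construction and use of $\rho$, and the derivation of Theorems \ref{thm.B} and \ref{thm.C} from Theorem \ref{thm.A}.

We do not discuss the other results of \cite{LY}. These are the finiteness properties of $\CS$, derived there from the leading term formula in Theorem \ref{thm.shear}(b), and the comparison with quantum cluster algebras.

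\subsection{Organization of the paper}
Sections \ref{sec.alg} and \ref{sec.skein} contain definitions and background. Theorem \ref{thm.A} is proved in Section \ref{sec.shear}, and Theorems \ref{thm.B} and \ref{thm.C} in Section \ref{sec.length}.

\section{Conventions, quantum tori}\label{sec.alg}

\subsection{Quantum tori}
We work over a commutative Noetherian domain $\cR$ with an invertible element $q^{1/2}$, and $0\in\BN$. We write $u\doteq u'$ if $u=q^{j/2}u'$ for some $j\in\BZ$.

An antisymmetric integer matrix $Q$ defines a quantum torus, with invertible generators $x_i$ and relations $x_ix_j=q^{Q_{ij}}x_jx_i$. It has a basis of \emph{normalized monomials} $x^k\doteq\prod_i x_i^{k(i)}$ such that
\[x^kx^l=q^{\langle k,l\rangle/2}x^{k+l},\qquad \langle k,l\rangle=\sum_{i,j}Q_{ij}k(i)l(j).\]
Square brackets around a product of generators denote the corresponding normalized monomial. A quantum torus is an Ore domain \cite{GW}, and $\Fr$ denotes its division ring of fractions. An additive map of exponents that preserves $\langle\,,\rangle$ induces a homomorphism of quantum tori, called \emph{multiplicatively linear}.

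Statements about \emph{reflection} refer to $\cR=\BZ[q^{\pm1/2}]$. The reflection $\omega$ of a quantum torus is the ring anti-involution that inverts $q^{1/2}$ and fixes the generators. It fixes every $x^k$. A map is \emph{reflection invariant} if it commutes with $\omega$.

\subsection{Skew polynomials}\label{sec.skew}
Let $A$ be an algebra graded by $\BZ^E$ for a finite set $E$. We call the degrees $\wt_e(u)$, $e\in E$, the \emph{weights} of a homogeneous element $u$. Let $A[t]$ be the algebra of polynomials over $A$ in commuting variables $t_e$, $e\in E$, with
\begin{equation}\label{eq.skew}
t_e\,u=q^{2\wt_e(u)}\,u\,t_e .
\end{equation}
A weight preserving linear map $F$ extends by $F(ut^m)=F(u)t^m$, and we keep the name $F$ for the extension. A weight preserving reflection of $A$ extends by $\omega(t_e)=t_e$. If $F$ is multiplicative or reflection invariant, so is its extension.

\section{Stated skein algebra, quantum trace}\label{sec.skein}

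\subsection{Stated tangles as words}
A \emph{punctured bordered surface} $\fS$ is a compact oriented surface with finitely many punctures removed, at least one from each boundary circle. Let $\Po$ be the set of interior punctures and $\Dd$ the set of \emph{boundary edges}, that is, components of $\partial\fS$. Boundary edges are oriented so that $\fS$ lies on their left.

A \emph{tangle} is a framed compact $1$-manifold properly embedded in $\fS\times(-1,1)$. At its endpoints the framing is vertical, and the endpoints over one boundary edge have distinct heights. A tangle is described by a diagram together with the height order on each boundary edge. The order is \emph{positive} if height increases along the edge. A diagram is \emph{simple} if it has no crossing, no contractible loop, and no arc homotopic into a boundary edge relative to its ends. A \emph{state} gives each endpoint a sign $\pm=\pm1$.

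Let $W$ be the algebra generated by letters $\ell_{e,+},\ell_{e,-}$, $e\in\Dd$, subject only to the rule that letters of different edges commute. We drop $e$ from the notation when it is fixed. Reading the signs on each edge from the highest endpoint to the lowest turns a state of a tangle $\al$ into a word $w$. We write $\al(w)$ for the stated tangle, and extend this notation linearly to combinations of words of the right lengths.

\subsection{Stated skein algebra}
The module $\CS$ is spanned by isotopy classes of stated tangles. The relations in the interior are those of the Kauffman bracket with variable $q$, and they do not involve states. Near a boundary edge $e$ there are two more:
\begin{align}
\picArc\,(w\,u\,w')&=C(u)\ \picEmpty\,(ww'),\label{eq.arc}\\
\picCut\,(w\,\ve\,w')&=q^{-1/2}\ \picJoin\,(ww').\label{eq.exch}
\end{align}
In each relation the diagrams agree outside the picture. The two endpoints shown are positively ordered and consecutive in height. The word $w$ records the states above them on $e$, the word $w'$ records all the remaining states outside the picture, and $u$ is a word of length two in the letters of $e$. Finally,
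\begin{gather*}
\ve=\ell_-\ell_+-q^2\ell_+\ell_-,\\
C(\ell_+\ell_+)=C(\ell_-\ell_-)=0,\qquad C(\ell_+\ell_-)=q^{-1/2},\qquad C(\ell_-\ell_+)=-q^{-5/2}.
\end{gather*}
These are the relations of \cite{Le,LY}. The last value of $C$ is omitted from the definition there, since it follows by applying \eqref{eq.exch} to a trivial loop. With $\al\beta$ denoting $\al$ stacked above $\beta$, the product is
\begin{equation}\label{eq.prod}
\al(w)\,\beta(w')=(\al\beta)(ww').
\end{equation}

Grade $W$ by $\BZ^{\Dd}$, giving $\ell_{e,\pm}$ weight $\pm1$ at $e$ and weight $0$ at the other edges. The element $\ve$ has weight zero, and $C$ vanishes on words of nonzero weight. So $\CS$ is graded too, and $\wt_e$ is the sum of the states on $e$.

We use three facts from \cite[Section 2]{Le}.
\begin{itemize}
\item[(S1)] $\CS$ is spanned by the set $B$ of isotopy classes of positively ordered stated simple diagrams in which, on each edge, all negative endpoints lie below all positive ones.
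\item[(S2)] Let $x,x'$ be endpoints on one edge, consecutive in height, with states $\mu\ge\nu$ respectively, and let $x$ come after $x'$ along the edge. Changing the height order from $x>x'$ to $x<x'$ multiplies the diagram by $q^{-\mu\nu}$.
\item[(S3)] Reversing heights and inverting $q^{1/2}$ defines an anti-involution $\omega$ of $\CS$, its reflection.
\end{itemize}
Fact (S2) is usually drawn with $x,x'$ adjacent on the edge. Endpoints that are consecutive in height can always be slid horizontally into that position.

\subsection{Triangulations, corner numbers}\label{sec.normal}
Let $\Delta\supset\Dd$ be an ideal triangulation. Self-folded triangles are allowed. Turning counterclockwise around a puncture, one crosses each corner from its \emph{first} side to its \emph{second} side.

For $k\in\BZ^\Delta$ and a corner $\kappa$ with sides $a,b$ and opposite side $c$, the \emph{corner number} is
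\[k[\kappa]=\tfrac12\bigl(k(a)+k(b)-k(c)\bigr).\]
The value of $k$ on a side of a triangle is the sum of the corner numbers at the two ends of that side. The vector $k$ is \emph{balanced} if its corner numbers are integers.

For a simple diagram $\al$ let $n_\al(a)$ be its geometric intersection number with $a\in\Delta$. We use the standard theory of normal curves \cite{Ma,FG}. After an isotopy $\al$ is \emph{normal}: it meets the triangles in corner arcs only, with $n_\al[\kappa]$ of them at $\kappa$. Ignoring states and heights, $\al\mapsto n_\al$ is a bijection from isotopy classes of simple diagrams to balanced vectors with non-negative corner numbers.

\subsection{The Bonahon--Wong quantum trace}
Each corner with first side $a$ and second side $b$ contributes $1$ to $Q(a,b)$ and $-1$ to $Q(b,a)$. The resulting matrix $Q$ defines a quantum torus $\cY(\fS;\Delta)$ with generators $y_a$, $a\in\Delta$. The $y^k$ with $k$ balanced span the quantum torus $\Ybl=\Ybl(\fS;\Delta)$. We grade it by $\wt_e(y^k)=k(e)$ for $e\in\Dd$.

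Cut $\fS$ into triangles $\tau$. Then $\cY(\fS;\Delta)$ lies in $\bigotimes_\tau\cY(\tau)$, where $y_a=[y_{a'}y_{a''}]$ for an interior edge $a$ with copies $a',a''$. The algebra $\cS(\tau)$ is generated by stated corner arcs. There is a homomorphism $\tr_\tau:\cS(\tau)\to\cY(\tau)$ which sends the corner arc with state $\mu$ on its first side $a$ and state $\nu$ on its second side $b$ to
\begin{equation}\label{eq.corner}
[y_a^\mu y_b^\nu]\quad\text{if }\mu\ge\nu,\qquad\qquad 0\quad\text{if }\mu<\nu .
\end{equation}
The quantum trace is the homomorphism $\tr_\Delta:\CS\to\Ybl$ given by
\begin{equation}\label{eq.sum}
\tr_\Delta(\al)=\sum_s\ \bigotimes_\tau\tr_\tau(\al\cap\tau,s).
\end{equation}
Here the stated tangle $\al$ crosses the wall over each interior edge transversely, at distinct heights and with vertical framing. The sum is over all extensions $s$ of its state to these crossing points. See \cite[Theorem 3 and Sections 4--5]{Le}.

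\begin{lemma}\label{r.top}
The map $\tr_\Delta$ preserves weights and is reflection invariant. If $\al$ is a stated simple diagram, every monomial $y^k$ in $\tr_\Delta(\al)$ has $n_\al-k\in2\BN^\Delta$. If all states of $\al$ are positive, the coefficient of $y^{n_\al}$ is a power of $q^{1/2}$.
\end{lemma}

\begin{proof}
The map $\tr_\tau$ preserves weights and commutes with $\omega$, as it does so on generators. Reversing heights commutes with cutting, so $\tr_\Delta$ commutes with $\omega$. Each weight space of $\cY(\tau)$ is spanned by one monomial. Hence the term of $s$ in \eqref{eq.sum} is a multiple of $y^{k_s}$, where $k_s(a)$ is the sum of the signs on $a$. In particular $\tr_\Delta$ preserves weights.

If $\al$ is simple, take it normal. Then $n_\al-k_s\in2\BN^\Delta$, and $k_s=n_\al$ only when all signs are positive. In that case (S2) shows that $(\al\cap\tau,s)$ is a power of $q$ times the product of its corner arcs, and \eqref{eq.corner} gives the last claim.
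\end{proof}

\subsection{Coordinate changes}\label{sec.flip}
For two triangulations there is an isomorphism
\[\Theta_{\Delta'\Delta}:\Fr\Ybl(\fS;\Delta)\to\Fr\Ybl(\fS;\Delta')
\quad\text{with}\quad \Theta_{\Delta'\Delta}\circ\tr_\Delta=\tr_{\Delta'},\]
and $\Theta_{\Delta''\Delta'}\Theta_{\Delta'\Delta}=\Theta_{\Delta''\Delta}$; see \cite{Hi,BW}. Any two triangulations are joined by flips. For the flip of an interior edge $f$ to $f'$, the squares of the generators transform by the formulas of \cite{CF,Liu}, which have the form
\begin{equation}\label{eq.flip}
y_f^2\mapsto y_{f'}^{-2},\qquad y_a^2\mapsto r_a(y_{f'}^2)\,y_a^2\quad(a\ne f)
\end{equation}
with rational functions $r_a$. The flip formulas have coefficients in $\BZ[q^{\pm1/2}]$, and we use these results over $\cR$ as \cite{LY} does.

\section{Embedding into a quantum torus, shear coordinates}\label{sec.shear}

In this section $\fS$ is any punctured bordered surface with an ideal triangulation $\Delta$.

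\subsection{The extended algebra and the embedding}
Let $\bar\Delta=\Delta\sqcup\{\hat e\mid e\in\Dd\}$. Following \cite{LY}, consider the quantum torus with generators $z_a=y_a$, $a\in\Delta$, and $z_{\hat e}$, $e\in\Dd$. Here $z_{\hat e}y_e=qy_ez_{\hat e}$, and $z_{\hat e}$ commutes with the other generators. The elements $t_e=z_{\hat e}^2$ satisfy \eqref{eq.skew}. Put
\[\cZ(\fS;\Delta)=\Ybl[t]\ \subset\ \bYbl(\fS;\Delta)=\Ybl[t^{\pm1}],\]
and let $\pr:\cZ(\fS;\Delta)\to\Ybl$ set every $t_e$ to $0$.

Define the \emph{degree} by $\deg y_a=1$ and $\deg t_e=0$. For a stated simple diagram $\al$ let $\deg\al=\sum_a n_\al(a)$, and let $m_\al(e)$ be the number of its negative states on $e$.

\begin{theorem}[{\cite[Theorem 6.5]{LY}}]\label{thm.shear}
There is an algebra embedding $\phi_\Delta:\CS\embed\cZ(\fS;\Delta)$ with the following properties.
\begin{enumerate}
\item[(a)] It is reflection invariant, and $\pr\circ\phi_\Delta=\tr_\Delta$.
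\item[(b)] For every stated simple diagram $\al$,
\[\phi_\Delta(\al)\doteq y^{n_\al}t^{m_\al}+\text{terms of degree less than }\deg\al .\]
In particular $\phi_\Delta$ respects the filtrations by degree.
\item[(c)] Each $\Theta_{\Delta'\Delta}$ has a unique extension to an isomorphism
\[\bar\Theta_{\Delta'\Delta}:\Fr\bYbl(\fS;\Delta)\to\Fr\bYbl(\fS;\Delta')\]
that fixes every $t_e$. One has $\bar\Theta_{\Delta\Delta}=\mathrm{id}$, $\bar\Theta_{\Delta''\Delta'}\bar\Theta_{\Delta'\Delta}=\bar\Theta_{\Delta''\Delta}$ and $\bar\Theta_{\Delta'\Delta}\circ\phi_\Delta=\phi_{\Delta'}$.
\end{enumerate}
\end{theorem}

\subsection{Substitution of states}
Define an algebra homomorphism $\rho:W\to W[t]$ by
\[\rho(\ell_{e,+})=\ell_{e,+},\qquad \rho(\ell_{e,-})=\ell_{e,-}+q\,\ell_{e,+}t_e .\]
For a tangle $\al$, the map $w\mapsto\al(w)$ preserves weights. It therefore extends to polynomials in $t$, with values in $\CS[t]$.

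\begin{proposition}\label{r.rho}
The rule $\al(w)\mapsto\al(\rho(w))$ defines a reflection invariant algebra homomorphism $\rho:\CS\to\CS[t]$.
\end{proposition}

\begin{proof}
The identities \eqref{eq.arc}--\eqref{eq.prod} remain true when $w,w',u$ contain the variables $t_e$, provided the right side of \eqref{eq.arc} is evaluated on $w\,C(u)\,w'$. Indeed, moving all variables to the right gives the same power of $q$ on both sides, because $\ve$ and the words with $C\neq0$ have weight zero. The interior relations do not involve states. So the rule is well defined and multiplicative once we know that
\[\rho(\ve)=\ve\qquad\text{and}\qquad C(\rho(u))=C(u).\]
Fix an edge. From $t\ell_\pm=q^{\pm2}\ell_\pm t$ we get
\begin{align*}
\rho(\ell_+\ell_+)&=\ell_+\ell_+,\\
\rho(\ell_+\ell_-)&=\ell_+\ell_-+q\,\ell_+\ell_+t,\\
\rho(\ell_-\ell_+)&=\ell_-\ell_++q^3\ell_+\ell_+t,\\
\rho(\ell_-\ell_-)&=\ell_-\ell_-+(q^{-1}\ell_+\ell_-+q\,\ell_-\ell_+)\,t+q^4\ell_+\ell_+t^2 .
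\end{align*}
The two middle lines give $\rho(\ve)=\ve$. The function $C$ kills $\ell_+\ell_+$, and its value on the parenthesis is $q^{-3/2}-q^{-3/2}=0$. So $C\circ\rho=C$.

Reflection replaces $\al$ by its mirror image and reverses the word. It commutes with $\rho$ since $\omega(q\,\ell_+t)=q^{-1}t\,\ell_+=q\,\ell_+t$.
\end{proof}

For a stated tangle $\al$, expanding the product gives
\begin{equation}\label{eq.expand}
\rho(\al)=\sum_J q^{c(J)}\,\al_J\prod_e t_e^{|J\cap e|},\qquad c(J)\in\BZ,\quad c(\emptyset)=0 .
\end{equation}
Here $J$ runs over the subsets of the set of negative endpoints, and $\al_J$ is $\al$ with the states in $J$ made positive.

\subsection{Proof of Theorem \ref{thm.shear}}
Since $\tr_\Delta$ preserves weights, we can define $\phi_\Delta$ as the composite of algebra homomorphisms
\[\CS\xrightarrow{\ \rho\ }\CS[t]\xrightarrow{\ \tr_\Delta\ }\Ybl[t].\]

(a) Both maps are reflection invariant. Setting $t=0$ in \eqref{eq.expand} leaves $\al$.

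(b) By Lemma \ref{r.top}, a monomial $y^k$ in $\tr_\Delta(\al_J)$ has $k\le n_\al$. If $\al_J$ still has a negative state on some edge $e$, then $k(e)=\wt_e(\al_J)<n_\al(e)$. So the degree $\deg\al$ is reached only when $J$ contains all negative endpoints and $k=n_\al$. By the same lemma this term is $\doteq y^{n_\al}t^{m_\al}$.

An element $\al\in B$ is determined by $(n_\al,m_\al)$, so these leading monomials are distinct. With (S1) we conclude:
\begin{itemize}
\item[($*$)] If $0\ne u\in\CS$, then $\phi_\Delta(u)\ne0$, and its part of top degree is a linear combination of monomials $y^{n_\al}t^{m_\al}$ with $\al\in B$.
\end{itemize}
In particular $\phi_\Delta$ is injective.

(c) Write $\Theta=\Theta_{\Delta'\Delta}$. For either triangulation, conjugation by $t_e$ is an automorphism $\sigma_e$ of $\Fr\Ybl$, which multiplies a homogeneous element $u$ by $q^{2\wt_e(u)}$. It suffices to show that $\Theta\sigma_e=\sigma_e\Theta$. Then $\Theta$ extends, fixing the $t_e$, to the skew polynomial rings over $\Fr\Ybl$ and to their rings of fractions $\Fr\bYbl$. The extension is unique, hence functorial, and
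\[\bar\Theta_{\Delta'\Delta}\circ\tr_\Delta\circ\rho=\tr_{\Delta'}\circ\rho .\]

We may assume that $\Theta$ is a flip. The elements on which $\Theta\sigma_e$ and $\sigma_e\Theta$ agree form a division subalgebra $L$. It contains all $y_a^2$ by \eqref{eq.flip}. It contains $\tr_\Delta(\CS)$, because both traces preserve weights. Now let $k$ be balanced. Adding a large even constant to $k$ gives $n_\al$ for a simple diagram $\al$, to which we give positive states. By Lemma \ref{r.top}, $\tr_\Delta(\al)=y^kg$ for a nonzero Laurent polynomial $g$ in the $y_a^2$. Thus $y^k\in L$, and $L=\Fr\Ybl$.\qed

\begin{remark}\label{rem.same}
This is the same map as in \cite{LY}, although we do not need that fact. In the triangle glued there to $e$, the strands form a product of corner arcs. By \eqref{eq.corner}, its effect on letters is $\ell_+\mapsto\ell_+\otimes z_e$ and $\ell_-\mapsto\ell_-\otimes z_e^{-1}+q\,\ell_+\otimes z_et_e$. Absorbing $z_e^{\pm1}$ into $\ell_\pm$ gives $\rho$.
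\end{remark}

\section{Embedding into a quantum torus, length coordinates}\label{sec.length}

From now on $\fS$ is connected, has non-empty boundary, and is neither a monogon nor a bigon.

\subsection{Quasitriangulations and the vertex matrix}
A \emph{quasitriangulation} $\cE\supset\Dd$ is a maximal family of disjoint, non-trivial, pairwise non-isotopic ideal arcs that end at boundary punctures. Its complementary regions are triangles and once-punctured monogons. Joining each $v\in\Po$ to the vertex of its monogon by an arc $e_v$ completes $\cE$ to a triangulation $\Delta$. There is exactly one corner $\kappa_v$ at $v$.

At a boundary puncture $p$, list the half-edges of $\Delta$ counterclockwise as $h_0,\dots,h_r$. So $h_0$ is the beginning of a boundary edge and $h_r$ is the end of one. Let $\kappa_i$ be the corner with first side $h_{i-1}$ and second side $h_i$. See Figure \ref{fig.fan}.

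\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!20] (2.5,0) arc (0:180:2.5) -- cycle;
\draw[-stealth] (-2.5,0)--(2.8,0);
\draw (0,0)--(45:2.5) (0,0)--(90:2.5) (0,0)--(135:2.5);
\draw[very thick] (45:2.2)--(65:0.9) arc (65:180:0.9);
\draw[fill=white] (0,0) circle (2pt);
\node[below] at (0,-0.05) {$p$};
\node[below] at (2.1,0) {$h_0$};
\node at (45:2.85) {$h_1$};
\node at (90:2.8) {$h_2$};
\node at (135:2.85) {$h_3$};
\node[below] at (-2.1,0) {$h_4$};
\node at (22:1.9) {$\kappa_1$};
\node at (70:1.9) {$\kappa_2$};
\node at (112:1.9) {$\kappa_3$};
\node at (158:1.9) {$\kappa_4$};
\end{tikzpicture}
\caption{Half-edges and corners at $p$, and the tail of $h_1$.}\label{fig.fan}
\end{figure}

For $a,b\in\cE$ let $P(a,b)$ be the sum of $\operatorname{sign}(j-i)$ over all pairs of half-edges $h_i$ of $a$ and $h_j$ of $b$ at a common puncture. For $e\in\Dd$ let $N_0(a,e)$ and $N_1(a,e)$ be the numbers of half-edges of $a$ at the initial and at the terminal puncture of $e$. The half-edges of $e$ come first and last at these punctures. Hence, for $a\in\cE$ and $e,f\in\Dd$,
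\begin{equation}\label{eq.N}
P(a,e)=N_1(a,e)-N_0(a,e),\qquad N_1(f,e)=N_0(e,f).
\end{equation}
Both sides of the second identity equal $\delta_{ef}$, increased by $1$ if $f$ begins where $e$ ends.

Put $\bE=\cE\sqcup\{\hat e\mid e\in\Dd\}$. The matrix $\bar P$ of \cite{LY} is the antisymmetric extension of $P$ to $\bE$ with
\[\bar P(a,\hat e)=-N_0(a,e)-N_1(a,e),\qquad \bar P(\hat e,\hat f)=-P(e,f).\]
Let $\bX=\bX(\fS;\cE)$ be its quantum torus over the polynomial ring $\cR[\Po]$, with generators $x_a$, $a\in\bE$. Let $\bX_+$ be the $\cR[\Po]$-span of the $x^k$ with $k\in\BN^{\bE}$. Writing $v=x_v+x_v^{-1}$ for each $v\in\Po$ embeds $\bX$ in the quantum torus $\bX^\diamond$ over $\cR$ that has the $x_v$ as additional central generators.

\subsection{Distinguished skeins and the embedding}
For $a\in\cE$, slide each end of $a$ off its puncture $p$ onto the boundary edge that ends at $p$. Call the resulting positively ordered diagram $D(a)$. As in \cite{LY}, we use the following elements of $\CS$.
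\begin{itemize}
\item For $a\in\cE$, $X_a$ is $D(a)$ with both states positive, multiplied by $q^{-1/2}$ if the two ends of $a$ are at one puncture.
\item For $e\in\Dd$, $X_{\hat e}$ is $D(e)$ with state $+$ at the end coming from the beginning of $e$ and state $-$ at the other end, multiplied by $q^{1/2}$ if the two ends of $e$ are at one puncture.
\item For $v\in\Po$, $X_v$ is a small loop around $v$.
\end{itemize}
By (S2) they are all fixed by $\omega$.

\begin{theorem}[{\cite[Theorem 4.1]{LY}}]\label{thm.length}
There is a reflection invariant algebra embedding $\varphi_\cE:\CS\embed\bX$ with $\varphi_\cE(X_a)=x_a$ for $a\in\bE$ and $\varphi_\cE(X_v)=v$ for $v\in\Po$. Thus
\[\bX_+\subset\varphi_\cE(\CS)\subset\bX .\]
The algebra $\CS$ is an Ore domain, and $\varphi_\cE$ extends to an isomorphism $\tilde\varphi_\cE:\Fr\CS\to\Fr\bX$.
\end{theorem}

Naturality is then automatic: the isomorphisms $\tilde\varphi_{\cE'}\circ\tilde\varphi_\cE^{-1}$ are functorial and carry $\varphi_\cE$ to $\varphi_{\cE'}$.

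\begin{theorem}[{\cite[Theorem 7.1]{LY}}]\label{thm.rel}
There is a unique multiplicatively linear isomorphism $\psi_\cE:\bX^\diamond\to\bYbl(\fS;\Delta)$ such that $\psi_\cE(x_v)=y_{e_v}$ for $v\in\Po$ and $\psi_\cE\circ\varphi_\cE=\phi_\Delta$.
\end{theorem}

\subsection{A basis of balanced vectors}
In normal position $D(a)$ consists of two \emph{tails} that start at the midpoint of $a$, one for each half-edge of $a$. The tail of $h_i$ passes through $\kappa_{i+1},\dots,\kappa_r$ in this order, and it is empty if $i=r$. Let $n_a=n_{D(a)}$. For $v\in\Po$ let $n_v=n_{X_v}$. This vector is $1$ on $e_v$ and $0$ elsewhere, and its only nonzero corner number is $n_v[\kappa_v]=1$.

\begin{lemma}\label{r.basis}
The vectors $n_a$, $a\in\cE$, and $n_v$, $v\in\Po$, form a basis of the group of balanced vectors. The coefficient of $n_v$ in a balanced vector $k$ is $k[\kappa_v]$.
\end{lemma}

\begin{proof}
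For $0\le i<r$ define the \emph{jump} of $k$ at $h_i$ to be $k[\kappa_{i+1}]-k[\kappa_i]$, with the convention $k[\kappa_0]=0$. Let $a\in\cE$ be an interior edge, with half-edges $h_i$ and $h'_j$. Computing $k(a)$ on each side of $a$ gives
\[k[\kappa_{i+1}]+k[\kappa'_j]=k[\kappa_i]+k[\kappa'_{j+1}],\]
so the two jumps agree. For $a=e_v$ the same computation has $k[\kappa_v]$ on both sides, so the jump is $0$. A boundary edge has only one half-edge with $i<r$.

Each $a\in\cE$ thus has a well-defined jump $j_a(k)\in\BZ$. The integers $j_a(k)$ and $k[\kappa_v]$ are additive in $k$. They determine all corner numbers, and hence $k$. By the description of the tails, $n_a$ has $j_a=1$ and all other coordinates $0$. Likewise $n_v$ has $n_v[\kappa_v]=1$ and all other coordinates $0$.
\end{proof}

\subsection{Monomial images}
Define vectors in $\BZ^{\bar\Delta}$ as follows. For $a\in\cE\cup\Po$ let $K_a$ be $n_a$ extended by zero. For $e\in\Dd$ let $K_{\hat e}$ be $K_e$ with the entry at $\hat e$ changed to $2$, so that $z^{K_{\hat e}}\doteq y^{n_e}t_e$.

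\begin{lemma}\label{r.mono}
For $a,b\in\bE$ and $v\in\Po$ we have
\[\phi_\Delta(X_a)=z^{K_a},\qquad \phi_\Delta(X_v)=y_{e_v}+y_{e_v}^{-1},\qquad \langle K_a,K_b\rangle=\bar P(a,b),\]
and $K_v$ pairs to zero with every vector.
\end{lemma}

\begin{proof}
All our formulas have coefficients in $\BZ[q^{\pm1/2}]$, so we may take this ring as $\cR$.

For $a\in\cE$, lift $D(a)$ to an arc with strictly monotone height, in a direction that gives the positive order. Its part over each triangle is then a product of corner arcs. By \eqref{eq.corner}, a term of \eqref{eq.sum} vanishes unless the signs weakly decrease along each tail. For $X_a$ both tails end with $+$, so all signs must be positive, and $\tr_\Delta(X_a)\doteq y^{n_a}$ by Lemma \ref{r.top}. For $X_{\hat e}$ the non-empty tail starts with $-$ and ends with $+$, so $\tr_\Delta(X_{\hat e})=0$. By \eqref{eq.expand},
\[\rho(X_a)=X_a,\qquad \rho(X_{\hat e})-X_{\hat e}\doteq X_et_e .\]
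Therefore $\phi_\Delta(X_a)\doteq z^{K_a}$ for all $a\in\bE$. Both sides are fixed by $\omega$, so they are equal.

The loop $X_v$ consists of one corner arc, and \eqref{eq.sum} gives $y_{e_v}+y_{e_v}^{-1}$. The contributions to $Q$ of the corners of a self-folded triangle cancel, which proves the claim about $K_v$.

Let $a\ne b$ be in $\cE$. The diagrams $D(a)$ and $D(b)$ can be drawn disjointly. On the edge that ends at $p$, the endpoint coming from $h_i$ lies after the one coming from $h_j$ exactly when $i<j$. So (S2) gives $X_aX_b=q^{P(a,b)}X_bX_a$, that is, $\langle K_a,K_b\rangle=P(a,b)$. Next, $\wt_e(X_a)=N_1(a,e)$. Using \eqref{eq.skew} and \eqref{eq.N} we obtain
\begin{align*}
\langle K_a,K_{\hat e}\rangle&=P(a,e)-2N_1(a,e)=-N_0(a,e)-N_1(a,e),\\
\langle K_{\hat e},K_{\hat f}\rangle&=P(e,f)+2N_1(f,e)-2N_1(e,f)=-P(e,f).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorems \ref{thm.length} and \ref{thm.rel}}
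By Lemma \ref{r.basis}, the $K_a$ with $a\in\bE\cup\Po$ form a basis of the group of exponents of $\bYbl(\fS;\Delta)$. By Lemma \ref{r.mono}, the assignment $x_a\mapsto z^{K_a}$ is therefore a multiplicatively linear isomorphism
\[\psi_\cE:\bX^\diamond\to\bYbl(\fS;\Delta).\]
We use it to transport the degree to $\bX^\diamond$, so that $\deg x_v=1$. Set $\varphi_\cE=\psi_\cE^{-1}\circ\phi_\Delta$. This is a reflection invariant embedding, and it sends $X_a$ to $x_a$ and $X_v$ to $v$. Its image $S$ thus contains $\bX_+$. It remains to show that $S\subset\bX$.

Let $A\subset\bX^\diamond$ be spanned by the monomials $x^k\prod_v x_v^{l_v}$ with $k\in\BN^{\bE}$ and $l_v\in\BZ$. We claim that
\begin{equation}\label{eq.claim}
S\cap A=\bX_+ .
\end{equation}
Clearly $\bX_+\subset S\cap A$. Take $0\ne g\in S\cap A$, and let $x^k\prod_v x_v^{l_v}$ be a monomial of top degree in $g$. By ($*$) it corresponds, up to a power of $q^{1/2}$, to $y^{n_\al}t^{m_\al}$ for a simple diagram $\al$. So $\deg g\ge0$, and Lemma \ref{r.basis} gives $l_v=n_\al[\kappa_v]\ge0$. The monomial is then the top degree part of
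\[x^k\prod_v(x_v+x_v^{-1})^{l_v}\ \in\ \bX_+ .\]
Subtracting multiples of such elements from $g$ leaves an element of $S\cap A$ that is zero or has smaller degree. Induction on the degree proves \eqref{eq.claim}.

Now let $g\in S$ be arbitrary. If all entries of $k\in\BN^{\bE}$ are large, then $x^kg\in S\cap A=\bX_+$. Hence $g\in\bX$.

Every element of $\Fr\bX$ is both a left and a right fraction of elements of $\bX_+\subset S$. So $S$ is an Ore domain with $\Fr S=\Fr\bX$. Finally, $\psi_\cE$ is unique because $\psi_\cE\circ\varphi_\cE=\phi_\Delta$ forces $\psi_\cE(x_a)=\phi_\Delta(X_a)$ for $a\in\bE$.\qed

\begin{thebibliography}{CHW}

\bibitem[BW]{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $SL_2(\mathbb C)$}, Geom. Topol. 15 (2011), 1569--1615.

\bibitem[CHW]{CHW} P. Cao, M. Huang and Z. Wang, \emph{Quantum cluster algebra realization for stated $\mathrm{SL}_n$-skein algebras and rotation-invariant bases for polygons}, arXiv:2605.12114.

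\bibitem[CF]{CF} L. Chekhov and V. Fock, \emph{A quantum Teichm\"uller space}, Theoret. and Math. Phys. 120 (1999), 1245--1259.

\bibitem[CL]{CL} F. Costantino and T. T. Q. L\^e, \emph{Stated skein algebras of surfaces}, J. Eur. Math. Soc. 24 (2022), 4063--4142.

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, in Handbook of Teichm\"uller theory, Vol. I, Eur. Math. Soc., 2007, 647--684.

\bibitem[GW]{GW} K. Goodearl and R. Warfield, \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem[Hi]{Hi} C. Hiatt, \emph{Quantum traces in quantum Teichm\"uller theory}, Algebr. Geom. Topol. 10 (2010), 1245--1283.

\bibitem[HW]{HW} M. Huang and Z. Wang, \emph{Generalized quantum cluster structure of reduced L\^e--Roger--Yang skein algebras and their Frobenius maps}, arXiv:2610.04823.

\bibitem[Ko]{Ko} J. Korinman, \emph{Mapping class group representations derived from stated skein algebras}, arXiv:2202.07649.

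\bibitem[KQ]{KQ} J. Korinman and A. Quesney, \emph{Classical shadows of stated skein representations at roots of unity}, arXiv:1905.03441.

\bibitem[Le1]{Le} T. T. Q. L\^e, \emph{Triangular decomposition of skein algebras}, Quantum Topol. 9 (2018), 591--632.

\bibitem[Le2]{Le2} T. T. Q. L\^e, \emph{Quantum Teichm\"uller spaces and quantum trace map}, arXiv:1511.06054.

\bibitem[LP]{LP} T. T. Q. L\^e and J. Paprocki, \emph{On Kauffman bracket skein modules of marked 3-manifolds and the Chebyshev--Frobenius homomorphism}, arXiv:1804.09303.

\bibitem[LY1]{LY} T. T. Q. L\^e and T. Yu, \emph{Quantum traces and embeddings of stated skein algebras into quantum tori}, arXiv:2012.15272. Theorem numbers refer to the arXiv version.

\bibitem[LY2]{LY2} T. T. Q. L\^e and T. Yu, \emph{Quantum traces for $SL_n$-skein algebras}, arXiv:2303.08082.

\bibitem[Liu]{Liu} X. Liu, \emph{The quantum Teichm\"uller space as a noncommutative algebraic object}, J. Knot Theory Ramifications 18 (2009), 705--726.

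\bibitem[Ma]{Ma} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.

\bibitem[Mu]{Mu} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016), 435--503.

\end{thebibliography}

\end{document}
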